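\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\di{\rightarrow}
\def\st{\textup{st}}
\def\Tp{\textup{\textsf{Tp}}}
\def\KP{\textup{\textsf{KP}}}
\def\ZF{\textup{\textsf{ZF}}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\PP{\textup{\textsf{P}}}
\def\STP{\textup{\textsf{STP}}}
\def\ATR{\textup{\textsf{ATR}}_{0}}
\def\FIVE{\Pi_{1}^{1}\textup{-\textsf{CA}}_{0}}
\def\SIX{\Pi_{2}^{1}\textup{-\textsf{CA}}_{0}}
\def\TI{\Pi_{3}^{1}\textup{-\textsf{TI}}_{0}}
\def\Paai{\Pi_{1}^{1}\textup{-\textsf{TRANS}}}
\def\EV{\textup{\textsf{EV}}}
\def\Find{\textup{\textsf{Find}}}
\def\TB{\Theta_{\mathrm{B}}}
\def\I{\mathcal{I}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
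\title{The exact computational strength of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{special fan functional} $\Theta$ returns a finite sub-cover for every canonical uncountable cover of Cantor space. Normann and Sanders showed that $\Theta$ is very strong in combination with the Suslin functional $S$, and left the exact strength of this combination open. We determine its computational strength. A functional is Kleene computable from $S$ and every $\Theta$ if and only if its value at $F$ is given by a fixed $\Sigma_{1}$-formula over the \emph{first nonprojectible level} of $L[F]$. The functions so computed are those in $L_{\pi}$, where $\pi$ is the least ordinal stable in the first nonprojectible ordinal. This identifies the ordinal of Normann's functional for non-monotone induction. A $\Pi_{3}^{1}$-sentence has witnesses computable in this way exactly when it holds in all $\beta$-models of $\SIX$. The classification holds in every finite type, and so also for the compactness of function spaces, where a selection functional replaces $S$. Finally, we show that nonstandard compactness and $\Pi_{1}^{1}$-Transfer do not prove $\Pi_{3}^{1}$-transfinite induction, answering a question of Normann and Sanders.
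\end{abstract}

\maketitle

\section{Introduction}
The compactness arguments of Borel and Cousin (\cite{borel,cousin}) start from a neighbourhood for each point of a space and end with finitely many that cover it. For Cantor space, such a cover is an object of type two, and an operation that thins it out is an object of type three. Normann and Sanders call these operations \emph{special fan functionals} and denote them by $\Theta$. Their work in \cite{NS} leads to the following question.
\begin{center}
\emph{What can be computed when finite sub-covers are available on demand?}
\end{center}
The answer depends on the other oracles at hand. With Feferman's $\mu$, a function computed uniformly from every $\Theta$ is hyperarithmetical (\cite[Cor.\ 3.4]{NS}). With the Suslin functional $S$, every $\Theta$ computes Gandy's Superjump (\cite{NSIII}), witnesses for the $\Pi_{3}^{1}$-theorems of $\SIX$ (\cite[\S4.1]{NS}), and non-monotone induction (\cite{N18}). The exact strength of $\Theta+S$ is the closing problem of \cite{NS}.

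\medskip

There is a classical model for what a solution should look like. The functions computable in $\exists^{2}$, in $S$, and in the Superjump are those in $L_{\alpha}$, where $\alpha$ is respectively the first non-computable, the first recursively inaccessible, and the first recursively Mahlo ordinal (\cite{kleene,gandy,harSJ}). We add compactness to this list. The relevant ordinal is the first \emph{nonprojectible} ordinal $\nu$, i.e.\ the least $\nu>\omega$ such that $L_{\nu}$ satisfies Kripke-Platek set theory $\KP$ and $\Sigma_{1}$-separation. Our results are as follows.
\begin{enumerate}
\item A functional of type at most three is computable from $S$ and every $\Theta$ if and only if its value at $F$ is uniformly $\Sigma_{1}$-definable over the first nonprojectible level of $L[F]$. The same holds in every finite type, for the compactness of $2^{X}$ with $X=\N^{\N},\N^{\N^{\N}},\dots$ (Theorem \ref{main}).
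\item The functions computable from $S$ and every $\Theta$ are those in $L_{\pi}$, where $\pi$ is least such that $L_{\pi}\prec_{\Sigma_{1}}L_{\nu}$ (Theorem \ref{pi}).
\item A $\Pi_{3}^{1}$-sentence has witnesses computable from $S$ and every $\Theta$ if and only if it holds in every $\beta$-model of $\SIX$ (Theorem \ref{beta}). Hence compactness solves all $\Delta_{3}^{0}$-games, but not all $\Sigma_{3}^{0}$-games.
\item Nonstandard compactness and $\Pi_{1}^{1}$-Transfer do not prove $\Pi_{3}^{1}$-transfinite induction relative to `st' (Theorem \ref{noTI}).
\item The fan functional for the function space $2^{\N^{\N}}$ exists in $\ZF$. Whether it adds computational power to $\exists^{3}$ is independent of $\ZFC$, granted the consistency of an inaccessible cardinal (Section \ref{funspace}).
\end{enumerate}
The central step is an algorithm that finds the level of $L[F]$ at which a given $\Sigma_{1}$-sentence becomes true. It nests applications of $\Theta$ to a depth that is not fixed in advance. If the nesting were infinite, it would exhibit a nonprojectible level below the one being sought.

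\section{Previous work and open questions}
We work in $\ZFC$, and `computable' refers to Kleene's schemes S1-S9 (\cite{kleene,LN}). We freely use the recursion theorem and the substitution theorem. The latter allows a computed total object to be passed as an argument to another computation.

\subsection{Fan functionals in all finite types}\label{fans}
Let $\Tp(0)=\N$ and $\Tp(j+1)=\N^{\Tp(j)}$. Fix $k\geq 0$ and put $X=\Tp(k)$. We identify $X$ with $X^{2}$ and $X^{3}$ via primitive recursive bijections, and we identify subsets of $X$ with elements of $2^{X}$. Objects of lower type and the elements of the set $X^{*}$ of finite sequences are coded in $X$. For $Y\in 2^{X}$ and $s\in X^{*}$, let
\[
[Y,s]:=\{Z\in 2^{X}: Z(x)=Y(x)\textup{ for all $x$ occurring in $s$}\}.
\]
\begin{defi}
A \emph{fan functional for $X$} is a map $\Theta$ sending each $\Psi:2^{X}\di X^{*}$ to a finite sequence $Y_{1},\dots,Y_{n}$ in $2^{X}$ such that $2^{X}=\bigcup_{i\leq n}[Y_{i},\Psi(Y_{i})]$.
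\end{defi}
For $k=0$, these are the special fan functionals up to a primitive recursive translation: a cover given by $G:2^{\N}\di\N$ corresponds to $\Psi(Y)=\langle 0,\dots,G(Y)-1\rangle$, and $\Psi$ is refined by $G(Y)=1+\max\Psi(Y)$. For $k=1$, they are the functionals called $\Sigma$ in \cite[\S4.2]{NS}.

\medskip

As in \cite[Def.\ 3.1]{NS}, we let $\Theta$ enter computations through its own instance of S8, the \emph{fan scheme}. If an index defines a total $\Psi$ from the current arguments, this scheme returns the length of $\Theta(\Psi)$, or the value of a specified member at a specified $x\in X$. The remaining oracles are as follows.
\begin{defi}
A \emph{selector} is a map $\xi:\Tp(k+1)\di X$ such that $Z(\xi(Z))=0$ whenever $Z$ has a zero. An \emph{oracle list} $F$ is a finite list of total objects of pure types at most $k+2$. If $k\geq 1$, we require that its first entry codes a selector. If $k=0$, the Suslin functional $S$ is available in all computations, but we omit it from the notation $\{e\}(\Theta,F)$ and do not count it as an entry of $F$.
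\end{defi}
In either case we can quantify over $X$, select an element from a non-empty subset of $X$, and decide whether a point is in the well-founded part of a relation on $X$. For $k=0$ we use $S$, which computes $\mu$. For $k\geq 1$ we use $\xi$, noting that an infinite sequence in $X$ is coded by one element of $X$.

\subsection{Known results}
First of all, let $\I$ be the functional sending $\Gamma:2^{\N}\di 2^{\N}$ to the closure of the induction $A_{\alpha+1}=A_{\alpha}\cup\Gamma(A_{\alpha})$, which starts from $\emptyset$ and takes unions at limits.
\begin{thm}[Normann, \cite{N18,N20}]\label{normann}
The functional $\I$ computes $S$ and some special fan functional. It is computable from $S$ and any special fan functional.
\end{thm}
Normann shows in \cite{N20} that the sets with codes computable in $\I$ form a level of $L$, and he proves strong reflection properties for its height. To our knowledge, this ordinal has not been identified before. Lemma \ref{iter} below adapts his arguments to all finite types.

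\medskip

Secondly, we need two facts from Nonstandard Analysis. The system $\PP$ is the nonstandard extension of Peano arithmetic in all finite types from \cite{BBS}. The axiom $\STP$ says that every binary sequence agrees with a standard one on standard inputs, and $\Paai$ is Transfer for $\Pi_{1}^{1}$-formulas. Let $\mu_{1}(f)$ be the leftmost path through the tree coded by $f$, or the zero function if there is no path.
\begin{thm}[{\cite[Theorems 2.3 and 4.1, proof of Cor.\ 4.6]{NS}}]\label{nsa}
The system $\PP+\Paai+\STP$ proves $[\SIX]^{\st}$. If it proves $[(\forall x)(\exists y)\psi(x,y)]^{\st}$ with $\psi\in\Pi_{1}^{1}$, then there is a term $t$ of G\"odel's $T$ such that for every special fan functional $\Theta$ and every $x$, the finite list $t(\Theta,\mu_{1},x)$ contains a $y$ with $\psi(x,y)$.
\end{thm}
Thirdly, nonprojectibility has appeared in higher-order computability before. Unpublished notes of Harrington (\cite{harR}) connect the first nonprojectible ordinal to recursion in Kolmogorov's $R$-operator; see also John (\cite{john}). We have not seen these notes and do not use them, but they should be regarded as the closest precedent for Theorem \ref{pi}. The relation between ill-founded computations and infinite nestings of elementary substructures is central to Welch's analysis of $\Sigma_{3}^{0}$-games (\cite{welch}). Section \ref{lowersec} uses a $\Sigma_{1}$-form of this idea.

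\subsection{Open questions}
We address three questions from \cite{NS}. The first is the exact computational strength of $\Theta+S$ (\cite[\S5.2]{NS}). The second is the strength of the corresponding functional for function spaces (\cite[\S4.2]{NS}). The third, item (i) of \cite[\S5.2]{NS}, is whether $\PP+\Paai+\STP$ proves $[\TI]^{\st}$.

\section{Computability from compactness}
We state the main theorem in Section \ref{prelim} and prove its two halves in Sections \ref{uppersec} and \ref{lowersec}. Section \ref{pisec} treats the functions computable from the compactness of Cantor space. We refer to \cite{barwise} for admissible sets.

\subsection{Preliminaries and main theorem}\label{prelim}
Let $F$ be an oracle list. The \emph{language of $F$} has $\in$, constants for $V_{\omega},\Tp(0),\dots,\Tp(k)$ and for the numerical entries of $F$, and a relation symbol for the graph of every other entry. In a transitive set, these symbols are interpreted by restriction. A $\Sigma_{1}$-formula is a bounded formula preceded by a block of existential quantifiers.
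\begin{defi}
Let $M_{0}$ be the least transitive set having $V_{\omega},\Tp(0),\dots,\Tp(k)$ as elements. Let $M_{\alpha+1}(F)$ consist of the subsets of $M_{\alpha}(F)$ definable over it with parameters, and take unions at limits. An ordinal $\lambda$ is \emph{nonprojectible} relative to $F$ if $M_{\lambda}(F)$ satisfies $\KP$ and $\Sigma_{1}$-separation in the language of $F$. The least such ordinal is $\nu(F)$.
\end{defi}
We write $M_{\alpha}$ and $\nu$ when $F$ is understood. Entries of type at most $k$ lie in $M_{0}$, so they affect neither the sets $M_{\alpha}$ nor $\nu$. For $k=0$ we obtain the usual hierarchy $L_{\alpha}[F]$, up to an initial shift of the index.
\begin{lemma}\label{crit}
Let $\lambda$ be a limit ordinal. Suppose that for each $\beta<\lambda$ there is $\gamma$ with $\beta\leq\gamma<\lambda$ such that every $\Sigma_{1}$-formula with parameters in $M_{\beta}$ that holds in $M_{\lambda}$ holds in $M_{\gamma}$. Then $\lambda$ is nonprojectible.
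\end{lemma}
\begin{proof}
Only $\Sigma_{1}$-separation and collection need checking. Let the set $a$ and the parameters of a $\Sigma_{1}$-formula $\varphi$ be in $M_{\beta}$, and take $\gamma$ as given. Then $\{x\in a: M_{\lambda}\models\varphi(x)\}$ is definable over $M_{\gamma}$, and $M_{\gamma}$ contains witnesses for all its members.
\end{proof}
The regular cardinal $|X|^{+}$ satisfies this condition, so $\nu(F)$ exists.

\medskip

Next, a \emph{code} is a reflexive well-ordering $w$ of a subset of $X$, and $|w|$ is its order type. The following lemma is standard and does not involve $\Theta$.
\begin{lemma}\label{coding}
The following can be done computably and uniformly in $F$.
\begin{enumerate}
\item We can compare the order types of two codes, and compute codes for a successor and for the supremum of an $X$-indexed family.
\item Each code $w$ has a decidable set of \emph{$w$-names} in $X$ and a map $c\mapsto c^{w}$ from these onto $M_{|w|}$. For codes with $|w|\leq|v|$, we can decide whether $M_{|v|}\models\varphi(c_{1}^{w},\dots,c_{n}^{w})$. A named object of type at most $k+1$ is computable from $w$ and its name.
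\end{enumerate}
\end{lemma}
\begin{proof}
Ranks of points in two codes are compared by effective transfinite recursion, using quantification over $X$. For the supremum, preorder the disjoint union of the fields by rank and keep the selected point of each equivalence class.

The elements of $M_{0}$ have obvious names in $X$. The other $w$-names are finite terms $(a,\theta,\vec c\,)$. Here $a$ has some rank $\alpha$ in $w$, the $\vec c$ are names for elements of $M_{\alpha}$ built from earlier points, and the term denotes the subset of $M_{\alpha}$ defined by $\theta$ from these parameters. Satisfaction is computed by recursion on $\alpha$ and on the formula. Quantifiers become quantifiers over names. For an atomic formula $G(u)=n$ with $G$ in $F$, we check that $u$ has the right type, compute it pointwise, and apply $G$. Finally, $w$-names become $v$-names on replacing each point by the point of the same rank.
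\end{proof}
We can now state the main theorem. It covers total functionals of type up to $k+3$ and, by a suitable choice of $\mathcal{D}$, all their relativisations to fixed oracles.
\begin{thm}\label{main}
Let $\mathcal{D}$ be a set of oracle lists with the same sequence of types, and let $\Phi:\mathcal{D}\di\N$. The following are equivalent.
\begin{enumerate}
\item For every fan functional $\Theta$ for $X$, there is an index $e$ such that $\{e\}(\Theta,F)=\Phi(F)$ for all $F\in\mathcal{D}$.
\item There is one such index that works for all $\Theta$.
\item There is a $\Sigma_{1}$-formula $\varphi$ such that for all $F\in\mathcal{D}$ and $n\in\N$,
\[
\Phi(F)=n\quad\Longleftrightarrow\quad M_{\nu(F)}(F)\models\varphi(n).
\]
\end{enumerate}
\end{thm}
This follows from the next two theorems. In both, the types of the entries of $F$ are fixed.
\begin{thm}\label{upper}
There is a fan functional $\TB$ for $X$ such that every index $e$ has a $\Sigma_{1}$-formula $\varphi_{e}$ with the following property. Suppose $\{e\}(\TB,F)=m$, and let $N\supseteq M_{0}$ be a transitive model of $\KP$ and $\Sigma_{1}$-separation in the language of $F$. Then $N\models\varphi_{e}(n)$ if and only if $n=m$.
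\end{thm}
\begin{thm}\label{lower}
For every $\Sigma_{1}$-sentence $\varphi$ there is an index $e$ with the following property. If $\Theta$ is any fan functional for $X$ and $M_{\nu(F)}(F)\models\varphi$, then $\lambda x.\{e\}(\Theta,F,x)$ is a code for the least $\delta$ such that $M_{\delta}(F)\models\varphi$.
\end{thm}

\subsection{Not beyond the first nonprojectible}\label{uppersec}
First of all, we construct $\TB$ by a variant of Borel's transfinite exhaustion. Consider a sequence $r=(Y_{\zeta},s_{\zeta})_{\zeta<\eta}$ in $2^{X}\times X^{*}$, and put $U_{\zeta}=[Y_{\zeta},s_{\zeta}]$. A partial function $p$ from $X$ to $\{0,1\}$ is \emph{free} if no finite number of the $U_{\zeta}$ cover all total extensions of $p$. If $p$ is free and $x$ is outside its domain, one of the two extensions of $p$ to $x$ is free. The union of a non-empty chain of free functions is free, because finitely many $U_{\zeta}$ involve only finitely many coordinates.

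\medskip

We call $r$ \emph{finished} if the empty function is not free. Otherwise, let $D$ be the set of elements occurring in the $s_{\zeta}$, well-ordered by first occurrence. Define a free $p$ with domain $D$ by recursion along $D$, choosing the value $0$ whenever this preserves freeness. The \emph{next point} of $r$ is $p$, extended by $0$ outside $D$. It lies in no $U_{\zeta}$, since otherwise that $U_{\zeta}$ would contain all extensions of $p$.

\medskip

A \emph{partial run} is a sequence in which each $Y_{\zeta}$ is the next point of the part below $\zeta$. The \emph{run of $\Psi$} is the partial run with $s_{\zeta}=\Psi(Y_{\zeta})$, continued until it is finished. In a partial run, the finite functions
\begin{equation}\label{tags}
t_{\zeta}:=Y_{\zeta}\restriction s_{\zeta}
\end{equation}
are pairwise distinct, as $Y_{\zeta}$ lies in $U_{\zeta}$ and in no earlier neighbourhood. Hence the run does finish. Let $\TB(\Psi)$ list the $Y_{\zeta}$ for $\zeta$ in the least finite set of indices that yields a cover, in the usual well-ordering of finite sets of ordinals.

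\medskip

Whether finitely many $U_{\zeta}$ cover the extensions of $p$ is a question of finite combinatorics. By $\Sigma$-recursion, the notions `next point', `finished', and `output of a finished run' are therefore $\Delta_{1}$ in $\KP$ and absolute.

\begin{proof}[Proof of Theorem \ref{upper}]
All arguments introduced during a computation have type at most $k+1$. A \emph{statement} is a triple $(e,\vec a,n)$, where each member of $\vec a$ is such an object or a marker for an oracle. We read it as $\{e\}(\TB,\vec a)=n$. A \emph{certificate} is a set $C$ of statements and auxiliary objects in which every statement is justified, in the following sense.
\begin{enumerate}
\item For S1-S7 and S9, the statement follows by the scheme from statements in $C$.
\item For an application $G(\lambda t.\{d\}(\TB,t,\vec a))=n$, the set $C$ contains some $g$ with $G(g)=n$, and all the statements $(d,(t,\vec a),g(t))$. If $G$ is $S$, we replace `$G(g)=n$' by the demand that $C$ contain a path through the tree coded by $g$, or an ordinal rank function on it, according to the value $n$.
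\item For the fan scheme, $C$ contains a finished partial run and statements saying that the relevant index assigns $s_{\zeta}$ to $Y_{\zeta}$ for each $\zeta$. Moreover, $n$ is read off from the output of this run.
\end{enumerate}
Being a certificate is $\Sigma_{1}$ over $\KP$, and a union of certificates is a certificate. Let $\varphi_{e}(n)$ say that some certificate contains the statement $\{e\}(\TB,F)=n$.

\medskip

We do not require certificates to be well-founded. Nonetheless, if $\{e\}(\TB,\vec a)=m$ and a certificate contains $(e,\vec a,n)$, then $n=m$. This follows by induction on the convergent computation. In case (ii), the induction hypothesis shows that $g$ is the true argument of $G$. In case (iii), it shows that $s_{\zeta}=\Psi(Y_{\zeta})$ for all $\zeta$, so the partial run is the run of $\Psi$.

\medskip

It remains to show that if $\vec a\in N$ and $\{e\}(\TB,\vec a)=m$, then $N$ satisfies that some certificate contains $(e,\vec a,m)$. We again use induction on the computation. Case (i) is immediate. In case (ii), the variable $t$ ranges over a set in $N$. By the induction hypothesis and the previous paragraph, $g$ is $\Sigma_{1}$-definable over $N$. Replacement and collection put $g$ and the required certificates in $N$.

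For $S$ we also need a path or a rank function in $N$. The set $R$ of nodes whose subtree has a rank function in $N$ belongs to $N$, by $\Sigma_{1}$-separation. By collection, a node is in $R$ if all its children are. So either the root is in $R$, or we get a path in $N$ by always moving to the leftmost child outside $R$.

In case (iii), $\Psi$ is total and $\Psi(Y)$ is given by sub-computations for every $Y$. Thus $\Psi\restriction N$ is $\Sigma_{1}$-definable over $N$. By $\Sigma$-recursion, the initial segments of the run of $\Psi$ whose length is in $N$ belong to $N$ and are uniformly $\Sigma_{1}$-definable. Let $Q$ be the set of those $t_{\zeta}$ from \eqref{tags} for which $\zeta\in N$. This is a $\Sigma_{1}$-subset of the set of all finite partial functions from $X$ to $\{0,1\}$, so $Q\in N$. The map $t_{\zeta}\mapsto\zeta$ is $\Sigma_{1}$ on $Q$, so its range is bounded in $N$. Hence the run finishes at an ordinal of $N$ and belongs to $N$. Collection provides certificates for all the values $\Psi(Y_{\zeta})$.
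\end{proof}

\subsection{Up to the first nonprojectible}\label{lowersec}
Fix a fan functional $\Theta$ for $X$. None of the indices below depends on it. We first show that $\Theta$ can iterate a \emph{partial} operator. This needs care, because $\Theta$ only accepts total inputs.
\begin{lemma}\label{iter}
Let $\Gamma$ be a partial map from $2^{X}$ to $2^{X}$, computed with index $d$ from $\Theta$, $F$, and parameters. Put $A_{0}=\emptyset$ and $A_{\alpha+1}=A_{\alpha}\cup\Gamma(A_{\alpha})$, with unions at limits. If $\Gamma$ is defined at every stage $A_{\alpha}$, then the closure $A_{\infty}$ is computable from the same data, with an index primitive recursive in $d$.
\end{lemma}
\begin{proof}
For $x\in A_{\infty}$, let $\rho(x)$ be the $\alpha$ with $x\in A_{\alpha+1}\setminus A_{\alpha}$. View $Y\in 2^{X}$ as a subset of $X^{2}$ with columns $Y_{x}=\{y:(y,x)\in Y\}$, and put $P_{x}=Y_{x}\setminus\{x\}$. Define $Y^{*}$ by
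\[
Y_{x}^{*}=A_{\rho(x)}\cup\{x\}\ \textup{ for }x\in A_{\infty},\qquad Y_{x}^{*}=\emptyset\ \textup{ otherwise}.
\]
By recursion on $\rho$, call $x\in A_{\infty}$ \emph{correct} in $Y$ if $Y_{x}=Y_{x}^{*}$ and all elements of $A_{\rho(x)}$ are correct in $Y$. Points outside $A_{\infty}$ are not correct. For correct $y$, the set $P_{y}$ is a stage, and so we can compute $B_{y}:=P_{y}\cup\Gamma(P_{y})=A_{\rho(y)+1}$.

\medskip

We can decide correctness while applying $\Gamma$ only to stages. Reject $x$ if $x\notin Y_{x}$, or if $x$ is outside the well-founded part of the relation `$y\in P_{x}$'. Otherwise, recursively test all $y\in P_{x}$, and reject if one of them fails. Now $P_{x}$ is a stage if and only if $P_{x}=\bigcup_{y\in P_{x}}B_{y}$, and we reject if it is not. If it is, then $x$ is correct exactly when $x\in\Gamma(P_{x})$.

\medskip

Let $B(Y)$ be the union of those $B_{y}$ for which $y$ is correct and $B_{y}$ consists of correct points. This set is computable, and it is the largest stage consisting of correct points. We define $\Psi(Y)$ by cases.

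If $\Gamma(B(Y))\subseteq B(Y)$, then $B(Y)=A_{\infty}$. We call such $Y$ \emph{complete} and let $\Psi(Y)$ be the empty sequence. Otherwise the next stage is larger, so we can select an incorrect $x\in\Gamma(B(Y))\setminus B(Y)$. Then $Y_{x}^{*}=B(Y)\cup\{x\}$, and $Y_{x}\ne Y_{x}^{*}$ since all points of $B(Y)$ are correct. Select $y$ in the symmetric difference of $Y_{x}$ and $B(Y)\cup\{x\}$, and let $\Psi(Y)=\langle(y,x)\rangle$. In this case $Y^{*}\notin[Y,\Psi(Y)]$.

Thus $\Psi$ is total and computable. Some $Y$ in $\Theta(\Psi)$ has $Y^{*}\in[Y,\Psi(Y)]$, and this $Y$ must be complete. We search the list for a complete $Y$ and output $B(Y)$.
\end{proof}

Secondly, we describe the search for a level of the hierarchy. For a code $u$, a \emph{$u$-fact} is a $\Sigma_{1}$-formula together with $u$-names for its free variables. Facts are coded in $X$, and their truth in $M_{|v|}$ is decidable for $|v|\geq|u|$ by Lemma \ref{coding}.
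\begin{defi}
A \emph{task} is a triple $t=(w,u,W)$, where $u,w$ are codes with $|u|\leq|w|<\nu$, and $W$ is a set of $u$-facts that are all false in $M_{|w|}$ but not all false in $M_{\nu}$. Its \emph{target} $\delta(t)$ is the least $\delta>|w|$ such that some member of $W$ is true in $M_{\delta}$.
\end{defi}
A $\Sigma_{1}$-formula that is true at a limit level is true at an earlier one. Hence every target is a \emph{successor} ordinal below $\nu$.

\medskip

We define the procedure $\Find(w,u,W)$ by the recursion theorem. Let $w^{+}$ be the computed code for $|w|+1$. Suppose that all sections $A^{x}=\{(y,z):(x,y,z)\in A\}$ of a set $A\subseteq X^{3}$ are codes, possibly empty. Then let $w_{A}$ be the computed code for the supremum of $|w|+1$ and all $|A^{x}|$. The operator $\Gamma$ acts on $A$ as follows.
\begin{enumerate}
\item If some member of $W$ is true in $M_{|w_{A}|}$, then $\Gamma(A)=\emptyset$.
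\item Otherwise, let $W_{A}$ be the set of \emph{all} $w^{+}$-facts that are false in $M_{|w_{A}|}$. Compute $v=\Find(w_{A},w^{+},W_{A})$, select $x\in W_{A}$ that is true in $M_{|v|}$, and put $\Gamma(A)=\{x\}\times v$.
\end{enumerate}
The procedure applies Lemma \ref{iter} to $\Gamma$ and outputs $w_{A_{\infty}}$. Note that the inner call watches more facts than the outer one, which prevents it from overshooting.
\begin{lemma}\label{find}
For every task $t$, the procedure $\Find(t)$ converges to a code for $\delta(t)$.
\end{lemma}
\begin{proof}
Call a task \emph{solved} if the conclusion holds for it. Let $t=(w,u,W)$ be a task with target $\delta$. A \emph{subtask} of $t$ is a triple $(v,w^{+},V)$, where $v$ is a code with $|w|<|v|<\delta$ and $V$ is the set of all $w^{+}$-facts false in $M_{|v|}$. Some member of $W$ is false in $M_{|v|}$ and true in $M_{\delta}$. Its parameters have $w^{+}$-names, so it is expressed by a member of $V$. Hence every subtask is a task with target at most $\delta$.

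\medskip

First of all, \emph{if all subtasks of $t$ are solved, then so is $t$}. To see this, write $\gamma_{\alpha}=|w_{A_{\alpha}}|$. We show by induction on $\alpha$ that $A_{\alpha}$ is defined, that its sections are codes, that $\gamma_{\alpha}\leq\delta$, and that every $x$ with a non-empty section is a $w^{+}$-fact true in $M_{\gamma_{\alpha}}$. At the start, $\gamma_{0}=|w|+1\leq\delta$. If $\gamma_{\alpha}=\delta$, then $\Gamma(A_{\alpha})=\emptyset$ and the induction has closed. If $\gamma_{\alpha}<\delta$, then $\Gamma$ calls $\Find$ on a subtask and receives a code $v$ with $\gamma_{\alpha}<|v|\leq\delta$. The selected fact $x$ is false in $M_{\gamma_{\alpha}}$, so its section was empty and now becomes $v$. Hence $A_{\alpha+1}\supsetneq A_{\alpha}$ and $\gamma_{\alpha+1}=|v|$. Each section changes at most once, so the claim passes through limits. Thus $\Gamma$ is defined at all stages, and the induction closes precisely when $\gamma_{\alpha}=\delta$. By Lemma \ref{iter}, $t$ is solved.

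\medskip

Secondly, suppose that some task is unsolved, and choose an unsolved $t_{0}$ whose target $\delta$ is least. It has an unsolved subtask, whose target must again be $\delta$. Continuing, we obtain tasks $t_{n}=(w_{n},u_{n},W_{n})$, all with target $\delta$, such that $t_{n+1}$ is a subtask of $t_{n}$. The ordinals $|w_{n}|$ are strictly increasing and below the successor ordinal $\delta$. Their supremum $\lambda$ therefore satisfies $\lambda<\delta<\nu$.

Let $\beta<\lambda$, and take $n$ with $\beta\leq|w_{n}|$. A $\Sigma_{1}$-formula with parameters in $M_{\beta}$ is expressed by a $w_{n}^{+}$-fact. If this fact is false in $M_{|w_{n+1}|}$, it belongs to $W_{n+1}$. It is then false in $M_{\lambda}$, because $\lambda<\delta(t_{n+1})$. By Lemma \ref{crit}, $\lambda$ is nonprojectible. This contradicts the minimality of $\nu$.
\end{proof}
We can now complete the proofs.
\begin{proof}[Proof of Theorem \ref{lower}]
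If $M_{0}\models\varphi$, output the empty code. Otherwise $(\emptyset,\emptyset,\{\varphi\})$ is a task, and Lemma \ref{find} applies.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i). Given (i), apply Theorem \ref{upper} to the index for $\TB$, with $N=M_{\nu(F)}(F)$, to obtain (iii). Given (iii), use Theorem \ref{lower} to compute a code for a level $M_{\delta}$ satisfying $(\exists n\in\N)\varphi(n)$. By Lemma \ref{coding}, we can find $n$ with $M_{\delta}\models\varphi(n)$. Then $M_{\nu}\models\varphi(n)$, so $n=\Phi(F)$.
\end{proof}

\subsection{The ordinal of compactness}\label{pisec}
In this section, $k=0$.
\begin{thm}\label{pi}
Let $F$ be of type two, and let $\pi(F)$ be the least ordinal such that $L_{\pi(F)}[F]\prec_{\Sigma_{1}}L_{\nu(F)}[F]$. For $f:\N\di\N$, the following are equivalent.
\begin{enumerate}
\item $f$ is computable from $S$, $F$, and every special fan functional.
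\item $f$ is computable from $\I$ and $F$.
\item $f\in L_{\pi(F)}[F]$.
\end{enumerate}
Moreover, $\pi(F)$ is the least ordinal with no code computable from $\I$ and $F$.
\end{thm}
\begin{proof}
Items (i) and (ii) are equivalent by Theorem \ref{normann}. In this proof, `computable' means as in (i). Let $\sigma$ be the least ordinal without a computable code. It is a limit ordinal, and it bounds all ordinals with computable codes. By Lemma \ref{coding}, every function in $M_{\sigma}$ is computable.

By Theorem \ref{main}, the graph of a computable $f$ is $\Sigma_{1}$ over $M_{\nu}$ without parameters. By separation and collection, $f$ belongs to $M_{\nu}$ and is the unique solution there of a $\Sigma_{1}$-formula. If $w$ is a computable code, the same is then true of $|w|$ and of every $c^{w}$, as names are numbers. So every computable function and every element of $M_{\sigma}$ is $\Sigma_{1}$-definable in $M_{\nu}$, and hence lies in every $M_{\beta}\prec_{\Sigma_{1}}M_{\nu}$.

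It remains to show that $M_{\sigma}\prec_{\Sigma_{1}}M_{\nu}$. Let $M_{\nu}\models\varphi(a)$, with $\varphi\in\Sigma_{1}$ and $a\in M_{\sigma}$, and let $\theta\in\Sigma_{1}$ define $a$. By Theorem \ref{lower}, the sentence $(\exists z)(\theta(z)\wedge\varphi(z))$ holds in some $M_{\delta}$ with $\delta<\sigma$. Its witness can only be $a$, so $M_{\sigma}\models\varphi(a)$.
\end{proof}

\section{Reverse Mathematics and function spaces}
We take $k=0$ in Sections \ref{betasec} and \ref{TIsec}, and $k=1$ in Section \ref{funspace}.

\subsection{Compactness and $\beta$-models}\label{betasec}
By Theorem \ref{nsa}, provability in $\SIX$ is sufficient for a $\Pi_{3}^{1}$-sentence to have witnesses computable from $\Theta+S$. We now obtain a necessary and sufficient condition. Recall that the $\beta$-models of $\SIX$ are exactly the sets of reals of transitive models of $\KP$ with infinity and $\Sigma_{1}$-separation (see \cite[VII.3]{simpson}).
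\begin{thm}\label{beta}
For $\psi(x,y)\in\Pi_{1}^{1}$, the following are equivalent.
\begin{enumerate}
\item For every special fan functional $\Theta$ and every $x$, some $y$ with $\psi(x,y)$ is computable from $\Theta$, $S$, and $x$.
\item One index computes such a $y$ for all $\Theta$ and $x$.
\item Every $\beta$-model of $\SIX$ satisfies $(\forall x)(\exists y)\psi(x,y)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). Let $x$ be in a $\beta$-model of $\SIX$, with associated transitive model $N$. Take $y$ computable from $\TB$, $S$, and $x$ with $\psi(x,y)$. By Theorem \ref{upper}, the graph of $y$ is $\Sigma_{1}$ over $N$, so $y\in N$. As $\psi$ is absolute, (iii) follows.

Assume (iii) and fix $x$. Then $M_{\nu(x)}(x)$ contains a $y$ with $\psi(x,y)$. As shown in the proof of Theorem \ref{upper}, it also contains a rank function on the tree whose well-foundedness expresses $\psi(x,y)$. The existence of such a pair is a $\Sigma_{1}$-sentence in the language of $x$. By Theorem \ref{lower}, we compute a code for a level where it holds. We then select a name for a suitable $y$ and evaluate it. This gives (ii), which clearly implies (i).
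\end{proof}
\begin{cor}
There is an index that computes a winning strategy for one of the players from any special fan functional, $S$, and a $\Delta_{3}^{0}$-code for a game. There is no such index for $\Sigma_{3}^{0}$-games.
\end{cor}
\begin{proof}
By \cite{MT}, $\SIX+\TI$ proves $\Delta_{3}^{0}$-determinacy, and $\beta$-models satisfy $\TI$. Apply Theorem \ref{beta} to the formula saying that $y$ is a winning strategy, or a point at which the $\Sigma_{3}^{0}$- and $\Pi_{3}^{0}$-codes in $x$ disagree.

By \cite{hachtman}, $\Sigma_{3}^{0}$-determinacy implies over $\FIVE$ that there is a coded $\beta$-model of $\Pi_{2}^{1}$-monotone induction, and hence of $\SIX$. It therefore fails in the minimum $\beta$-model of $\SIX$ (see \cite[VII.5]{simpson}), and Theorem \ref{beta} applies again.
\end{proof}

\subsection{Nonstandard compactness and transfinite induction}\label{TIsec}
Term extraction produces terms of G\"odel's $T$, while $\Find$ uses S9. We exploit this difference to prove the following theorem.
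\begin{thm}\label{noTI}
The system $\PP+\Paai+\STP$ does not prove $[\TI]^{\st}$.
\end{thm}
A \emph{program} is a well-founded labelled tree generated by the grammar
\[
\tau::=n\ \mid\ y_{i}(n)\ \mid\ \textsf{case}(\tau;\tau_{0},\tau_{1},\dots)\ \mid\ \mu_{1}(\tau_{0},\tau_{1},\dots)(n)\ \mid\ \Theta(\lambda y_{i}.\tau)(n).
\]
Here $n$ is a numeral, the $y_{i}$ are function variables, and $\textsf{case}$ returns the value of $\tau_{m}$ when $\tau$ has value $m$. We interpret $\Theta$ as $\TB$, viewed as a special fan functional whose output is coded by one function.

We use Tait's normalisation theorem for infinite terms in its effective form (\cite{tait}; see also \cite{SW}). Applied to G\"odel's $T$ with constants $\mu_{1}$ and $\Theta$, it says that from a closed term of type $0$ one can effectively find a computable closed program with the same value. Indeed, the bound variables of a normal form have type $0$ or $1$, and those of type $0$ are removed by substituting numerals.

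\medskip

In second-order arithmetic, a \emph{certificate} for $\tau$ is a countable set of statements, each giving a value to a subprogram under an assignment. It must contain a statement about $\tau$, and all statements must be justified as in Section \ref{uppersec}. Runs are now indexed by countable well-orderings, and `$p=\mu_{1}(g)$' is kept as a $\Pi_{1}^{1}$-condition. Being a certificate is $\Pi_{1}^{1}$, provably in $\ATR$. Let $\EV$ be the sentence saying that every closed program has a certificate. It has the form $(\forall\tau)(\exists C)\psi(\tau,C)$ with $\psi\in\Pi_{1}^{1}$, where for ill-founded $\tau$ we allow $C$ to be a path.
\begin{lemma}\label{EV}
The system $\SIX+\TI$ proves $\EV$.
\end{lemma}
\begin{proof}
Fix a program. Any two certificates give the same value to a subprogram under the same assignment. This follows by arithmetical transfinite induction along the program, using comparability of well-orderings to match the runs.

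We show by $\Pi_{3}^{1}$-transfinite induction that each subprogram has a certificate under every assignment. For $\textsf{case}$ and $\mu_{1}$ we use $\Sigma_{2}^{1}$-choice, which $\SIX$ proves (\cite[VII.6.9]{simpson}), and $\Pi_{1}^{1}$-comprehension. For $\Theta(\lambda y_{i}.\tau)$, call a partial run \emph{certified} if each $s_{\zeta}$ comes with a certificate for $\tau$ at $y_{i}=Y_{\zeta}$. Of two certified partial runs, one is an initial segment of the other, up to isomorphism. By $\Sigma_{2}^{1}$-comprehension, form the set $Q$ of finite functions \eqref{tags} occurring in certified partial runs. By $\Sigma_{2}^{1}$-choice, pick such a partial run for each member of $Q$. Their union, indexed by $Q$, is again a certified partial run. If it were unfinished, we could form its next point and certify the value there by the induction hypothesis. This would produce a finite function outside $Q$. So the union is finished and yields the required certificate.
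\end{proof}
\begin{proof}[Proof of Theorem \ref{noTI}]
Suppose otherwise. By Theorem \ref{nsa} and Lemma \ref{EV}, the system proves $\EV^{\st}$, and there is a term $t$ such that $t(\TB,\mu_{1},\tau)$ contains a certificate for every closed program $\tau$. Both $\mu$ and a decision procedure for $\psi$ are definable in $T$ from $\mu_{1}$. We can therefore pick a certificate from this list and read off the value. This gives a term $u$, with constants $\mu_{1}$ and $\Theta$, such that $u(\tau)$ is the value of $\tau$ for all closed programs $\tau$.

Effectively list the closed terms $t_{0},t_{1},\dots$ of type $1$ with these constants, and let $\tau_{n}$ be the program for $t_{n}(n)$. The sequence $(\tau_{n})_{n\in\N}$ is computable, hence definable in $T$ from $\mu$. Thus $\lambda n.(u(\tau_{n})+1)$ is some $t_{m}$. We obtain $t_{m}(m)=t_{m}(m)+1$, a contradiction.
\end{proof}
As $\EV$ holds in all $\beta$-models of $\SIX$, this argument also shows that the index in Theorem \ref{beta} cannot in general be replaced by a term of $T$.

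\subsection{Compactness of function spaces}\label{funspace}
Let $X=\N^{\N}$. First of all, Theorem \ref{main} has the following special case.
\begin{cor}\label{reals}
Let $\xi$ be a selector. A set of reals is computable from $\xi$ and every fan functional for $\N^{\N}$ if and only if it is $\Delta_{1}$ without parameters over $M_{\nu(\xi)}(\xi)$.
\end{cor}
Secondly, the construction of $\TB$ uses no choice, since a run finishes by Hartogs' theorem. So $\ZF$ proves that fan functionals exist for every $X$, contrary to a remark in \cite[\S4.2]{NS}. Choice does affect their \emph{strength}, as the next theorem shows.
\begin{thm}\label{indep}~
\begin{enumerate}
\item If $V=L$, then every fan functional for $\N^{\N}$, together with $\exists^{3}$, computes the halting problem for $\exists^{3}$.
\item In the Levy collapse of $L$ at an inaccessible cardinal, every set of reals computable from $\TB$ and $\exists^{3}$ is computable from $\exists^{3}$.
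\end{enumerate}
\end{thm}
\begin{proof}
For (i), the $\Delta_{2}^{1}$-well-ordering of the reals yields a selector computable from $\exists^{3}$. The convergent computations from $\exists^{3}$ with arguments of type at most one are generated by an induction over the reals, whose operator is computable from $\exists^{3}$. Now apply Lemma \ref{iter}.

For (ii), call an object \emph{definable} if it is ordinal definable from a real. In this model, every definable injective transfinite sequence of reals is countable (\cite{solovay}). Using the recursion theorem, we translate each index $e$ into $e'$ such that $\{e\}(\TB,\exists^{3},\vec a)=n$ implies $\{e'\}(\exists^{3},\vec a)=n$ for definable arguments $\vec a$ of type at most two. The verification is by induction on the computation, and only the fan scheme needs attention.

The input $\Psi$ of this scheme is definable, and so is its run. The functions \eqref{tags} are distinct and coded by reals, so the run is countable. Each $Y_{\zeta}$ then has countable support, and the whole run is coded by a real. We can decide whether a real $c$ codes the run of $\Psi$ using $\exists^{3}$ and the values of $\Psi$ at the points coded in $c$. These points are definable, so the induction hypothesis provides those values. All codes for the run give the same output, which we obtain by quantifying over $c$.
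\end{proof}

\section{Conclusion}
\subsection{Summary of results}
The following table places compactness among the classical functionals. In each row, the functions computed are those in $L_{\alpha}$.
\begin{center}
\begin{tabular}{l|l}
Oracle & $\alpha$\\\hline
$\exists^{2}$ & first non-computable ordinal\\
$S$ & first recursively inaccessible ordinal\\
Superjump & first recursively Mahlo ordinal\\
$S$ and every $\Theta$, or $\I$ & first ordinal stable in the first nonprojectible
\end{tabular}
\end{center}
By Theorem \ref{main}, the passage to the first nonprojectible level occurs relative to every type two oracle and, given a selector, in every higher type.

\subsection{Future research}
We mention two questions left open here.
\begin{enumerate}
\item Theorem \ref{indep} gives two extreme cases for the compactness of $2^{\N^{\N}}$ with $\exists^{3}$. Is there a characterisation of this combination that is provable in $\ZFC$?
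\item If $S$ is the only other oracle, does the compactness of $2^{\N^{\N}}$ compute functions outside $L_{\pi}$?
\end{enumerate}

\end{document}
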